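# Strong Universality of Freezing in the Logarithmic REM: a Spectral Criterion for the Extremes of 1/f Noises on the Circle and the Interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting distribution of the minimum, and of the free energy at every temperature, for stationary Gaussian sequences whose spectrum is of order $1/k$ and converges mode by mode. No regularity of the spectrum is assumed, so the covariance need not stay within bounded distance of a logarithm. The limit is always the high-temperature law of Fyodorov and Bouchaud (circle) or of Fyodorov, Le Doussal and Rosso (interval), taken at the inverse temperature $\min(\beta,1/\sigma)$. Here $\sigma^2$ is the largest logarithmic average of the spectrum. Within this class, the minimum has the predicted frozen distribution if and only if $\sigma=1$. This proves in particular the strong universality conjecture of Fyodorov, Le Doussal and Rosso.

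## 1. Introduction

Gaussian $1/f$ noises are among the few strongly correlated systems whose extremes have explicit distributions. Such a noise $V$, sampled at $M$ points, defines a Random Energy Model (REM) with partition function $Z=\sum_xe^{-\beta V(x)}$. In the freezing scenario [1], the function $g_\beta(y)=\mathbb E\exp(-e^{\beta y}Z)$ stops depending on the temperature, up to translation, once $\beta\ge1$. Its critical form then gives the law of $\min V$.

Fyodorov and Bouchaud [2] computed this function for the circle. Fyodorov, Le Doussal and Rosso (FLR) [3] computed it for the interval by continuing the Selberg integral (see also [4]). FLR also asked for the basins of attraction of these laws. They conjectured *strong universality*: the circular law should hold for every circulant covariance without zero mode whose spectrum is asymptotic to $1/k$ for $k\ll M$.

The exact formulas have since been proved for the continuum measures, on the circle by Remy [5] (see also [6]) and on the interval by Remy and Zhu [7]. The critical case follows by a limit [8]. Convergence of the extremum and freezing are known for star-scale invariant fields [9,10]. The general convergence theorem for lattice fields is due to Ding, Roy and Zeitouni [11]. It requires the covariance to be logarithmic up to a bounded error, and to converge at microscopic and macroscopic distances. Schweiger and Zeitouni [12] allow rare local defects.

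The FLR condition gives no such control. For example, it allows the spectrum
$$\lambda_k=\frac{1+(-1)^k(\ln M)^{-1/2}}{k},$$
for which every point has covariance of order $\sqrt{\ln M}$ with its antipode.

Our aim is to find the limit from the spectrum alone. We allow $k\lambda_k$ to vary arbitrarily between two constants at high frequencies, and show that a single number determines the limit. Its form is suggested by models with scale-dependent variance [13–16]. Those models have a tree or Markov structure, which is absent here.

The proof has three steps. Section 3 obtains approximate spatial independence from hypercontractivity, applied to the position of the extremum as in Chatterjee's work [17]. Section 4 finds the growth rate of the field across scales at its extremum, and proves tightness. Section 5 identifies the limit from the field seen at a high point. That idea comes from Shamov's characterization of subcritical chaos [18], and is related to the classification of fixed points of smoothing transforms [19].

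## 2. Model and results

### 2.1 Periodic model

Let $\mathbb T=\mathbb R/\mathbb Z$, with distance $|x-y|$, and let $\mathbb T_M$ be its subgroup of $M$ points. The potential $V$ is centered Gaussian on $\mathbb T_M$, with
$$\mathbb E\,V(x)V(y)=\sum_{|k|\le M/2}\lambda_k\,e^{2\pi ik(x-y)},\qquad \lambda_k=\lambda_{-k}\ge0 .$$
The $\lambda_k$ depend on $M$, and $M\lambda_k$ are the eigenvalues of the covariance matrix. (For even $M$, one eigenvalue is split between $k=\pm M/2$.) We assume:

**(H1)** For each fixed $k$, $\lambda_k\to\lambda_k^*$. For $k\neq0$ the limit is positive, and $\lambda_k^*=1/|k|+O(k^{-2})$.

**(H2)** There are constants $0<c\le C$ such that $k\lambda_k\le C$ for $1\le k\le M/2$, and $k\lambda_k\ge c$ for $1\le k\le M^{1-o(1)}$.

Define
$$\sigma_+^2=\lim_{K\to\infty}\ \limsup_{M\to\infty}\ \max_{K\le n\le M/2}\ \frac1{\ln n}\sum_{k=1}^n\lambda_k ,\tag{1}$$
and define $\sigma_-^2$ in the same way with $\liminf$. Then $1\le\sigma_-\le\sigma_+<\infty$.

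For $0<b\le1$, let $\mu_b$ be the multiplicative chaos "$e^{bX}dx$" of the field $X$ with spectrum $\lambda^*$. For $b=1$ this means the critical chaos [20,21]. Its normalization will not matter. For an arc $I$ of positive length, possibly all of $\mathbb T$, put $Z(I)=\sum_{x\in I\cap\mathbb T_M}e^{-\beta_MV(x)}$.

**Theorem.** *Assume (H1), (H2) and $\sigma_+=\sigma_-=\sigma$. Let $\beta_M\to\beta\in(0,\infty]$ and set*
$$b=\min(\beta,1/\sigma).$$
*There are constants $a_M$ such that, for every arc $I$ and every $y\in\mathbb R$,*
$$\mathbb E\exp\big(-e^{\beta_M(y+a_M)}Z(I)\big)\longrightarrow g_b(y):=\mathbb E\exp\big(-e^{by}\mu_b(I)\big).\tag{2}$$
*For $\beta_M=\infty$ the left side means $\mathbb P(\min_IV>y+a_M)$.*

So the generating function freezes at the temperature $\sigma$.

**Corollary.** *Under (H1) and (H2), $\min_IV$ converges in law after centering if and only if $\sigma_+=\sigma_-$. It converges to the critical law $g_1$ if and only if $\sigma_+=1$.*

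Section 6 gives $g_b$ explicitly and treats Toeplitz matrices.

### 2.2 Decomposition by scales

Put $t=\ln M$. Positive constants $c,C$ may change from line to line. We make three reductions.

* We may assume $\lambda_0^*>0$. Adding an independent Gaussian constant to $V$ convolves both laws in (2) with the same Gaussian, and this can be undone.
* With $w_k=\lambda_k/\lambda_k^*$, we may assume $w_k\ge t^{-4}$. This adds an independent field of variance $O(t^{-3})$, whose supremum tends to zero.
* We may assume $\beta_M\le t^2$. Lowering $\beta_M$ to $t^2$ changes the field (6) below by $O(1/t)$ in probability.

We use the cone decomposition [22]. The kernel $Q_s(x)=2\int_s^\infty(1-e^u|x|)_+\,du$ vanishes for $|x|\ge e^{-s}$. Its Fourier coefficients are $q_s(0)=2e^{-s}$ and
$$q_s(k)=\frac2{\pi|k|}\int_0^{\pi|k|e^{-s}}\frac{\sin^2v}{v^2}dv,\qquad q_s(k)\asymp\frac1{e^s+|k|},\qquad \frac1{|k|}-q_s(k)\asymp\frac{e^s}{|k|(e^s+|k|)}.\tag{3}$$
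Fix a large integer $s_1$ such that $\lambda_k^*-q_{s_1}(k)\asymp(1+k^2)^{-1}$. Let $X^{(s)}$, $s\ge s_1$, be the continuous stationary Gaussian fields with spectra $\lambda^*-q_s$ and independent increments in $s$. Write $\mathcal F_s$ for their filtration. Then $\mu_b$ is the limit of $e^{bX^{(s)}-b^2s}dx$ for $b<1$, and of $(2s-X^{(s)})e^{X^{(s)}-s}dx$ for $b=1$.

Let $X_M^{(s)}$ be the image of $X^{(s)}$ under the Fourier multiplier $\sqrt{w_k}\,1_{|k|\le M/2}$. On $\mathbb T_M$, the field $X_M^{(\infty)}$ has the law of $-V$. For $s\le t$, (3) gives
$$A(s):=\operatorname{Var}X_M^{(s)}(0)=2\sum_{1\le k\le e^s\wedge M/2}\lambda_k+O(1)\asymp s.\tag{4}$$
Spatial increments of $X^{(s)}$ and $X_M^{(s)}$ have variance at most $Ce^s|x-y|$. By chaining, $X_M^{(s)}\to X^{(s)}$ uniformly in probability for fixed $s$. Also, for $u\le s$,
$$\mathbb E\sup_{|x-y|\le2e^{-s}}|X_M^{(u)}(x)-X_M^{(u)}(y)|\le C\sqrt s,\qquad \mathbb E\max X_M^{(s)}\le\sqrt{2sA(s)}+C\sqrt s.\tag{5}$$

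Finally, take independent standard Gumbel variables $\xi_x$ and set, on $\mathbb T_M$,
$$W_M=X_M^{(\infty)}+\xi/\beta_M,\qquad Y_M^{(s)}=W_M-X_M^{(s)}.\tag{6}$$
The field $Y_M^{(s)}$ is independent of $\mathcal F_s$. The left side of (2) equals $\mathbb P(\max_IW_M\le-y-a_M)$. We write $H$ for the maximum of $W_M$, $x^*$ for its position and $m_M$ for its median.

## 3. Decoupling of distant regions

Fix $s\ge s_1$ and write $Y=Y_M^{(s)}$. Its covariance may have large peaks far from the diagonal. We show that sufficiently high frequencies do not transmit dependence between maxima.

### 3.1 A finite-range component

Suppose $s\le t/4$, and let $t'=(1-2\eta)t$, where $\eta\le1/8$ is fixed below. Let $R$ be the Gaussian field on $\mathbb T_M$ with covariance $c_1(Q_s-Q_{t'})$, where $c_1$ is a small constant. Its spectrum is $r_k=c_1\sum_{l\in\mathbb Z}(q_s-q_{t'})(k+lM)$. By (3), for large $M$:

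* $r_k\le2c_1q_s(k)$ for $|k|\le M^{1-\eta}$;
* $r_k\le CM^{-\eta}q_s(k)$ for $|k|>M^{1-\eta}$;
* $r_k\ge c\,q_s(k)$ for $|k|\le e^{t'}$.

Hence $e_k:=w_kq_s(k)-r_k\ge0$, and we can write $Y=R+S+\xi/\beta_M$ with independent terms, where $S$ has spectrum $e_k$. For $s>t/4$ we take $R=0$. Put $P_K(x)=\sum_{|k|\le K}e_ke^{2\pi ikx}$.

A *window functional* is an average over lattice shifts of the form
$$F=\operatorname*{avg}_{|z|\le\delta}\ \varphi\big(\max_{I_1+z}Y,\dots,\max_{I_m+z}Y\big).$$
Here the $I_i$ are arcs, and $\varphi$ is Lipschitz with $0<\varphi\le1$ and $\sum_i|\partial_i\varphi|\le L\varphi$. The support of $F$ is the union of the shifted arcs.

**Lemma 1.** *Let $F,F'$ be window functionals whose supports are more than $e^{-s}$ apart. Let $\tau$ bound $|P_K(x-x')|$ for $x,x'$ in the respective supports. If $s\le t/4$ and all arcs have length at least $M^{-1/4}$, then for large $M$*
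$$|\operatorname{Cov}(F,F')|\le(e^{L^2\tau}-1)\,\mathbb EF\,\mathbb EF'+Ce^{L^2\tau}m^2L^2\delta^{-1}K^{-c}.\tag{7}$$
*If $K\ge M/2$, then (7) holds without the last term, for any $s$ and any arcs.*

### 3.2 The maximizer is spread out given $S$

Let $\gamma$ be the average, over $i$ and $z$, of the unit mass at the maximizer of $Y$ in $I_i+z$. Stationarity gives $\mathbb E\gamma(x)\le1/(\delta M)$. Put $\nu=\mathbb E[\gamma\mid S]$. Under the first set of assumptions in Lemma 1, we claim that
$$\mathbb E\sum_J\nu(J)^2\le C\delta^{-1}e^{-cj}\qquad(j\le t),\tag{8}$$
where $J$ runs over a partition of $\mathbb T$ into $\lceil e^j\rceil$ equal arcs.

Let $D$ be the part of $S$ with frequencies above $e^{t'}$, let $G=R+S-D$, and put $\nu_D=\mathbb E[\gamma\mid D]$. In every mode, $R$ carries at least a fixed fraction of the variance of $G$. Nelson's hypercontractive inequality, applied given $D$, therefore yields
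$$\mathbb E[\nu(J)^2\mid D]\le\nu_D(J)^{1+\kappa}$$
for a constant $\kappa\in(0,1]$. So it suffices to prove $\mathbb E\max_J\nu_D(J)\le C\delta^{-1}e^{-cj}$.

Each window contains of order $M^{1/4}$ points that are $M^{-1/2}$ apart. The increments of $R$ between them have variance at least $c_1t$. By Sudakov's inequality and Gaussian concentration, the maximum of $G$ in the window exceeds its value at a given point by $ct$, except with probability $M^{-c}$. These constants do not depend on $\eta$. On the other hand $\operatorname{Var}D\le C\eta t$, so $\max|D|\le C\sqrt\eta\,t$ except with probability $M^{-1}$.

Averaging $\gamma$ over $\xi$ gives a mixture of the Gibbs measures of the windows. The preceding estimates thus give, for all small $\eta$,
$$\mathbb E\max_x\nu_D(x)\le M^{-c_0},$$
with $c_0\in(0,1)$ independent of $\eta$. Fix such an $\eta\le c_0/8$.

Differentiating the Gibbs measures gives $|\partial\nu_D(J)/\partial D(x)|\le\beta_M\nu_D(x)$. The covariance matrix of $D$ has norm at most $CM^{2\eta}$. By the Poincaré inequality,
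$$\operatorname{Var}\nu_D(J)\le CM^{2\eta}t^4M^{-c_0}\le M^{-c_0/2}.$$
For $j\le c_0t/4$ it follows that
$$\mathbb E\max_J\nu_D(J)\le C\delta^{-1}e^{-j}+Ce^{j/2}M^{-c_0/4}\le C\delta^{-1}e^{-j/2}.$$
For larger $j\le t$, use the bound at $j=c_0t/4$. This proves (8).

### 3.3 Proof of Lemma 1

Given $S$, the variables $F$ and $F'$ are independent. Call their conditional means $f(S)$ and $f'(S)$. Let $S_r$ be a copy of $S$ having correlation $r$ with it, and put $\Phi(r)=\mathbb Ef(S)f'(S_r)$. Then $\operatorname{Cov}(F,F')=\Phi(1)-\Phi(0)$, and
$$\frac{d\Phi}{dr}=\mathbb E\sum_{x,x'}\operatorname{Cov}(S(x),S(x'))\,\partial_xf(S)\,\partial_{x'}f'(S_r).$$
Since $\sum_x|\partial_xf|\le Lf$, the modes $|k|\le K$ contribute at most $L^2\tau\Phi(r)$ in absolute value.

We also have $|\partial_xf|\le mL\nu(x)$. The usual bound on the Fejér kernel then gives
$$\sum_{|k|\le e^j}\Big|\sum_x\partial_xf\,e^{2\pi ikx}\Big|^2\le Cm^2L^2e^j\sum_J\nu(J)^2 .$$
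Use this on each block $e^{j-1}<|k|\le e^j$, together with $e_k\le C/|k|$, Cauchy–Schwarz and (8). The modes $|k|>K$ contribute at most $Cm^2L^2\delta^{-1}K^{-c}$. Gronwall's inequality gives (7). ∎

## 4. The slope at the maximum, and tightness

### 4.1 The field seen from its maximum

Define the slope
$$\theta(s)=\mathbb EX_M^{(s)}(x^*)/A(s).$$
It is continuous in $s$ and bounded, by (5). It is nonnegative, because $X_M^{(s)}(x^*)$ is at least the value of $X_M^{(s)}$ at the maximizer of $Y_M^{(s)}$.

By stationarity, the fields seen from $x^*$ have their original law conditioned on $\{x^*=0\}$. This event is a convex cone and the Gumbel law is log-concave. Hence **$H$ has a log-concave density**.

Under the same conditioning, the Gaussian variables acquire the density $Me^{-\beta_MV(0)}/Z(\mathbb T)$, which is log-concave. The Bakry–Émery criterion gives
$$\mathbb P\big(|X_M^{(s)}(x^*)-\theta(s)A(s)|\ge r\big)\le2e^{-r^2/2A(s)}.\tag{9}$$

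Fix $0<b_1<b_2<b$. By (1) and (4), for large $M$,
$$b_2^2A(j)/2\le(1-c)j+C\qquad(s_1\le j\le t).\tag{10}$$
In this section $s\le\bar s:=t-\sqrt t$. "With high probability" means with probability tending to one as $s\to\infty$, uniformly in large $M$. Put
$$Y_z=\max_{|x-z|\le e^{-s}}Y_M^{(s)}(x),\qquad T(y)=\mathbb P(Y_0\ge y),\qquad A=A(s).$$
The function $T$ is continuous. We bound $H$ from both sides in terms of $T$, without computing $T$.

### 4.2 Upper and lower bounds

**Lemma 2.** *Let $u\in[s/2,s]$, and suppose that*
$$\ln T(y)\le-s+\tfrac12\theta(s)^2A+\tfrac12(\theta(u)-\theta(s))^2A(u)-s^{3/4}.$$
*Then $H\le y+\theta(s)A+s^{2/3}$ with high probability.*

*Proof.* At a fixed point, $\chi=X_M^{(u)}-(A(u)/A)X_M^{(s)}$ is independent of $X_M^{(s)}$ and has variance at most $A(u)$. Take an $e^{-s}$-net of at most $Ce^s$ lattice points. By (5) and (9), with high probability the net point $z$ nearest to $x^*$ satisfies
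$$X_M^{(s)}(z)\ge\theta(s)A-2s^{2/3},\qquad|\chi(z)|\ge|\theta(u)-\theta(s)|A(u)-4s^{2/3}.$$
The expected number of net points with these two properties and with $Y_z\ge y$ is at most $\exp(Cs^{2/3}-s^{3/4})$. So $Y_M^{(s)}(x^*)<y$ with high probability, and (9) finishes the proof. ∎

**Lemma 3.** *Let $0\le\vartheta\le b_2$, and suppose that $\ln T(y)\ge-s+\frac12\vartheta^2A+\sqrt s$. Then $H\ge y+\vartheta A-Cs^{5/6}$ with high probability.*

*Proof.* Define
$$\omega(z)=\operatorname*{avg}_{|z'-z|\le e^{-s}}e^{-2s(y-Y_{z'})_+},\qquad p=\mathbb E\omega(0)\ge T(y).$$
These are window functionals with $L=2s$ and $\delta=e^{-s}$. Take $\tau=s^{-4}$ and $K=e^{C_1s}$, with $C_1\ge4$ so large that the last term of (7) is below $e^{-3s}$. Either $s\le t/4$ or $K\ge M/2$, so Lemma 1 is available.

We first count the distances at which $P_K$ is large. Split $P_K$ into $O(s)$ trigonometric polynomials $P$, each having degree at most $e^j$ and $\|P\|_2^2\le Ce^{-j}$ for some $j\ge s$. For a partition into $\lceil e^j\rceil$ equal arcs, Bernstein's inequality gives
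$$\sum_J\sup_J|P|^2\le Ce^j\|P\|_2^2+2\|P\|_2\|P'\|_2\le C.$$
Thus $\{|P_K|>\tau\}$ is covered by $s^C$ arcs of length $e^{-s}$. By Lemma 1,
$$\mathbb E\,\omega(0)\omega(d)\le(1+1/s)\,p^2\tag{11}$$
for all but a fraction $s^Ce^{-s}$ of the $d\in\mathbb T_M$. For the remaining $d$ we use the bound $p$.

Let $j$ run over $s,s-1,\dots$, with $j\ge s_1$. Let $j(d)$ be the smallest such $j$ for which the covariance of $X_M^{(s)}-X_M^{(j)}$ at distance $d$ has modulus at most $1$. By Parseval and (3), the mean square of this covariance is at most $Ce^{-j}$. Hence $j(d)=j$ for a fraction at most $Ce^{-j}$ of the $d$. By (10), (11) and the assumption on $T(y)$,
$$\Sigma:=\operatorname*{avg}_{z,z'}\omega(z)\omega(z')e^{\vartheta^2A(j(z-z'))/2}\quad\text{satisfies}\quad \mathbb E\Sigma\le Csp^2+s^Ce^{-s+\vartheta^2A/2}p\le Csp^2 .$$
Also $\operatorname{Var}(\operatorname{avg}\omega)=o(p^2)$. Let $U=\{z:\omega(z)>e^{-2s}\}$. With high probability, $\operatorname{avg}(\omega1_U)\ge p/2$ and $\Sigma\le s^2p^2$. Condition on a realization of $Y_M^{(s)}$ with these properties.

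Let $E_z$ be the event that $|X_M^{(j)}(z)-\vartheta A(j)|\le s^{2/3}$ for all our $j$, and put
$$N=\operatorname*{avg}_z\ \omega(z)1_U(z)\,1_{E_z}\,e^{\vartheta X_M^{(s)}(z)-\vartheta^2A/2}.$$
Gaussian tilting gives $\mathbb EN\ge p/4$. For a pair $z,z'$, take $j=j(z-z')$. On $E_{z'}$,
$$e^{\vartheta X_M^{(j)}(z')-\vartheta^2A(j)/2}\le e^{\vartheta^2A(j)/2+\vartheta s^{2/3}}.$$
The product of the remaining exponentials has mean at most $e^{\vartheta^2}$, by the choice of $j$. So $\mathbb EN^2\le Ce^{\vartheta s^{2/3}}\Sigma$, and therefore
$$\mathbb P\big(\max_UX_M^{(s)}\ge\vartheta A-s^{2/3}\big)\ge e^{-Cs^{2/3}}.$$
This maximum has Gaussian concentration with variance $A\le Cs$. Hence it exceeds $\vartheta A-Cs^{5/6}$ with high probability. Every $z\in U$ is within $2e^{-s}$ of a point where $Y_M^{(s)}>y-1$, so (5) finishes the proof. ∎

### 4.3 Consequences

**Proposition 4.** *For large $M$ and large $s\le\bar s$, we have $\theta(s)\ge b_1-Cs^{-1/30}$. Moreover, for $v\ge0$,*
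$$\mathbb P(|H-m_M|>v)\le Ce^{-cv},\qquad\liminf_M\mathbb P(H-m_M>v)\ge\tfrac12e^{-bv}.\tag{12}$$

*Proof.* **A small slope is nearly constant.** We claim that $\theta(s)\le b_1$ implies $|\theta(u)-\theta(s)|\le s^{-1/30}$ for $u\in[s/2,s]$. Suppose not. By (10) we can choose $y$ with
$$\ln T(y)=-s+\tfrac12\theta(s)^2A+2s^{9/10}.$$
Since $s^{14/15}\gg s^{9/10}$, Lemma 2 gives $H\le y+\theta(s)A+s^{2/3}$. Now apply Lemma 3 with $\frac12\vartheta^2A=\frac12\theta(s)^2A+s^{9/10}$. It gives $H\ge y+\theta(s)A+cs^{9/10}$, a contradiction.

**The last slope is not small.** At $s=\bar s$, the Gaussian part of $Y_M^{(s)}$ has variance $O(\sqrt t)$. Its supremum is therefore $O(t^{3/4})$ except with probability $M^{-3}$. A window contains $e^{O(\sqrt t)}$ points. So for $\sqrt t\le\ell\le t$, the solution of $T(y)=e^{-\ell}$ is $y=\ell/\beta_M+o(t)$.

Put $\Lambda(\vartheta)=\vartheta A+(s-\vartheta^2A/2)/\beta_M$. If $\theta(\bar s)\le b_1$, Lemmas 2 and 3 give
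$$\Lambda(b_2)-o(t)\le H\le\Lambda(\theta(\bar s))+o(t).$$
This is impossible, because $\Lambda'\ge ct$ on $[0,b_2]$. Hence $\theta(\bar s)>b_1$.

If now $\theta(s)<b_1$, let $s'>s$ be the first scale at which $\theta=b_1$. Go from $s'$ down to $s$ by successive halvings, applying the first step each time. The errors sum to at most $Cs^{-1/30}$.

**Tightness.** Fix a large $s$ and choose $y$ with $\ln T(y)=-s+\sqrt s$. Lemma 2 applies because $\theta(s)\ge b_1/2$, and Lemma 3 applies with $\vartheta=0$. So $H$ lies with probability at least $1/2$ in an interval whose length does not depend on $M$. For a log-concave variable, this gives the first bound in (12).

**Lower bound on the tail.** Choose $s=s_M\to\infty$ with $A(s)/2s\to\sigma^2$. Shift $X_M^{(s)}$ by $v/A$ times its covariance function. On $\{x^*=0\}$ this keeps the maximizer and raises $H$ by $v$. The Cameron–Martin formula and stationarity give
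$$\mathbb P(H>m_M+v)\ge\mathbb E\Big[1_{H>m_M}e^{-vX_M^{(s)}(x^*)/A-v^2/2A}\Big]\ge\big(\tfrac12-o(1)\big)e^{-v/\sigma}.$$
The last step uses (5) and concentration. Also, $H$ is the sum of $\beta_M^{-1}\ln Z(\mathbb T)$ and an independent Gumbel variable divided by $\beta_M$. This gives the lower bound $\frac12e^{-\beta_Mv}$. ∎

## 5. Identification of the limit

### 5.1 Subsequential limits

Set $W_M=-\infty$ off the lattice. Upper semicontinuous functions $\mathbb T\to[-\infty,\infty]$ form a compact metrizable space for the following convergence: $f_M\to f$ if $\limsup\sup_Jf_M\le\sup_Jf$ for closed $J$, and $\liminf\sup_Jf_M\ge\sup_Jf$ for open $J$.

From any subsequence we extract a further one along which $(X,W_M-m_M,x^*)$ converges in law, and $\theta(n)$ converges for every integer $n\ge s_1$. Call the limit $(X,W,x^*)$. Then $W(x^*)=\sup W$ is finite.

Choose integers $n_j\ge2^j$ along which the limiting slopes converge, to $\alpha$ say. Proposition 4 and (5) give $b\le\alpha\le1$. By (9) and Borel–Cantelli,
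$$X^{(n_j)}(x^*)/n_j\to2\alpha\quad\text{a.s.}\tag{13}$$

Put $Y^{(n)}=W-X^{(n)}$. The *fine data at level $n$* are $Y^{(n)}$ and the increments $X^{(u)}-X^{(n)}$, $u\ge n$. The limit has three properties.

**(P1)** The pair $(X,W)$ is stationary, and the fine data at level $n$ are independent of $\mathcal F_n$. This is inherited from the lattice.

**(P2)** The fine data at level $n$ on two closed sets more than $e^{-n}$ apart are independent.

To see this, apply (7) with $s=n$ and with increasing functions $\varphi$ of the centered maxima. As $M\to\infty$, $P_K$ tends to a partial Fourier sum of $(1-c_1)Q_n$. By Riemann's localization principle, these sums tend to zero uniformly on compact subsets of $\{|x|>e^{-n}\}$. So the covariance in (7) tends to zero. Use closed arcs enlarged by $2\delta$, and let $\delta\to0$. Upper semicontinuity then gives the independence for $Y^{(n)}$. To include the increments up to a level $n'$, apply this to $Y^{(n')}$ and use (P1).

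**(P3)** For every smooth function $\phi$, the law of $(X+\phi,W+\phi)$ is equivalent to that of $(X,W)$. The maximizer of $W$ is unique.

Indeed, $\phi$ lies in the Cameron–Martin space of $X^{(s_1)}$. Taking $\phi$ equal to $1$ on one closed arc and $0$ on a disjoint one excludes ties between finite suprema.

We next describe the field near a point. The process $B_s=X^{(s)}(0)$ is a Brownian motion of variance $2$ per unit time. Let $\pi_{n,y}$ be the probability measure on $[s_1,n]$ with $\pi_{n,y}[s_1,u]=\min(1,e^u|y|)$ for $u<n$. Gaussian regression and integration by parts give
$$X^{(n)}(y)=\int B_u\,\pi_{n,y}(du)+\Xi^{(n)}(y).\tag{14}$$
Here $(\Xi,B_{s_1})$ is independent of the increments of $B$. By chaining, $\sup_{|y|\le20e^{-n}}|\Xi^{(n)}(y)|$ has Gaussian tails, uniformly in $n$.

For $a\ge1$, define the *gap* $\Delta_s(x)=a+2s-X^{(s)}(x)$. Let $\Omega_a$ be the event that it is positive for all $s$ and $x$. Appendix A shows that
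$$\mathbb P(\Omega_a^c)\le Cae^{-a},\tag{15}$$
and that, for integers $s$ and arcs $J$ of length $50e^{-s}$,
$$\mathbb P\big(\sup_JY^{(s)}>-2s+\ln^2s\big)\le Cs^{-8}.\tag{16}$$

Call $x$ a *peak* if:

* $W(x)>-\infty$;
* for all large integers $n$, $x$ is the strict maximizer of $Y^{(n)}$ within distance $e^{-n}$;
* $X^{(n_j)}(x)/n_j\to2\alpha$ and $(2n_j-X^{(n_j)}(x))/n_j^{1/4}\to\infty$.

There are countably many peaks. Whether $x$ is a peak is determined by the fine data at any level, in any neighbourhood of $x$.

### 5.2 The maximizer is a peak

**Lemma 5.** *Almost surely, $x^*$ is a peak.*

*Proof.* For fixed $n$, consider the lattice field $X^{(n)}+Y_M^{(n)}$. It differs from $W_M$ by $o(1)$, so by (P3) its maximizer $\hat x$ converges to $x^*$ jointly with $X$. Upper bounds on the probabilities of open events thus pass from $\hat x$ to $x^*$. By stationarity, we may prove them conditionally on $\hat x=0$.

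**The gap grows.** Condition on $B_{s_1}$, $B_n$, $\Xi$, $Y_M^{(n)}$ and on positivity of $\Delta(0)$ up to time $n$. The gap is then $\sqrt2$ times a three-dimensional Bessel bridge. Its transition kernel is totally positive [23], so the bridge satisfies the FKG inequality and is stochastically increasing in its endpoints. By (14), the event $\{\hat x=0\}$ is increasing in the gap. Given this event, the gap therefore dominates a Bessel bridge from $0$ to $0$.

As $n\to\infty$, that bridge converges on bounded time intervals to a Bessel process. This process eventually exceeds $s^{1/3}$, by the Dvoretzky–Erdős test. Together with (15), we obtain almost surely
$$2s-X^{(s)}(x^*)\ge s^{1/3}-O(1).\tag{17}$$

**The coarse field does not rise nearby.** The variables $X^{(u)}(y)-X^{(u)}(0)$ have covariance rate $2[d(y)+d(y')-d(y-y')]$ in $u$, where $d(y)=\min(1,e^u|y|)$. This rate is nonnegative because $d$ is subadditive. Given $X^{(s_1)}$ and $Y_M^{(n)}$, the event $\{\hat x=0\}$ is decreasing in their increments in $u$. By Pitt's inequality [24], conditioning on it can only lower those increments. Gaussian tails and Borel–Cantelli now give, for all large integers $s$ and all integers $u\in[s_1,s]$,
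$$(X^{(s)}-X^{(u)})(y)-(X^{(s)}-X^{(u)})(x^*)\le\ln s\qquad(|y-x^*|\le20e^{-s}).\tag{18}$$

**The fine field is typical nearby.** Partition $\mathbb T$ into $\lceil e^s\rceil$ equal arcs $J$. Let $E_J$ be the event that $\sup_JW$ strictly exceeds the supremum of $W$ at distance at least $23e^{-s}$ from $J$. At most $100$ of these events occur together, and $x^*\in J$ implies $E_J$. By (P1) and (P2), $E_J$ is independent of $Y^{(s)}$ at distances between $3e^{-s}$ and $20e^{-s}$ from $J$. Multiply (16) by $\mathbb P(E_J)$ and sum over $J$ and $s$. Almost surely, for all large $s$,
$$Y^{(s)}(y)\le-2s+\ln^2s\qquad(4e^{-s}\le|y-x^*|\le20e^{-s}).\tag{19}$$

Every $y$ with $0<|y-x^*|\le e^{-u}$ lies in one of these annuli, with $s>u$. By (17)–(19),
$$Y^{(u)}(y)-Y^{(u)}(x^*)\le\ln^2s+\ln s-s^{1/3}+O(1),$$
which is negative for large $u$. The remaining conditions are (13) and (17). ∎

### 5.3 The intensity of peaks

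Let $\mathbb Q$ be the Campbell measure of the peaks:
$$\mathbb Q(f)=\mathbb E\sum_{x\text{ peak}}f\big(X(x+\cdot),W(x+\cdot)\big).$$
It is $\sigma$-finite. Fix $n$, split the sum over small arcs, and apply (P1) and (P2). This shows that $\mathbb Q$ is a product measure on the following three components:

1. the coarse field $\mathcal F_n$, with its original law;
2. $Y^{(n)}$ on $\{|y|\ge4e^{-n}\}$, with its original law;
3. the fine data at level $n$ on $\{|y|\le e^{-n}\}$.

Write $\Delta_s=\Delta_s(0)$, and let $\mathcal A_n$ be the event that $\Delta>0$ on $[s_1,n]$. Let $l<n$. By the reflection principle, conditioning on $B_n$ and $\mathcal A_n$ changes the law of $\mathcal F_l$ by a density proportional to
$$1_{\mathcal A_l}\exp\Big(\frac{2B_nB_l-B_l^2}{4(n-l)}\Big)\,\frac{1-e^{-\Delta_l\Delta_n/(n-l)}}{\Delta_n/(n-l)}.\tag{20}$$
For $n\ge2l$ and $0<\Delta_n\le3n$, this is at most $|\Delta_l|e^{C|B_l|}$, and its mean is bounded below uniformly in $n$.

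**Lemma 6.** *For all $a$ and $h$, $\mathbb Q(\mathcal A_\infty,\,W(0)>h)<\infty$.*

*Proof.* Let $G_n$ be the event that $W(0)>h$, that $n^{1/4}\le\Delta_n\le3n$, and that $0$ is the strict maximizer of $Y^{(n)}$ within distance $e^{-n}$. It depends only on $B_n$ and component 3. Let $O_n$ be the event that $W(y)\le h$ for $4e^{-n}\le|y|\le20e^{-l}$. An arc of length $e^{-l}$ contains at most four peaks that satisfy both. Hence $\mathbb Q(G_n\cap O_n)\le Ce^l$.

Condition on component 3, on $B_n$ and on $\mathcal A_n$, and assume $G_n$. The following three statements hold with probability tending to one as $l\to\infty$, uniformly in $n>l$.

* $\Delta_u\ge u^{1/5}$ for $u\in[l/2,n]$. This is proved in Appendix B.
* $|\Xi^{(s)}(y)|\le\ln s$ for $|y|\le20e^{-s}$ and all integers $s\in[l,n]$. Indeed, the conditioning changes the law of $\Xi$ only through the density (20) at time $s_1$.
* $Y^{(s)}(y)\le-2s+\ln^2s$ for $4e^{-s}\le|y|\le20e^{-s}$ and all integers $s\in[l,n]$. These restrictions are independent of $B$ and keep their original law, so (16) applies.

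By (14), on the $s$-th annulus they imply
$$W\le a-\tfrac12(s/2)^{1/5}+\ln s+\ln^2s .$$
So for a large fixed $l$, the conditional probability of $O_n$ is at least $1/2$. Thus $\mathbb Q(\mathcal A_n\cap G_n)\le Ce^l$ for all large $n$. A peak above $h$ satisfies $G_{n_j}$ for all large $j$, and Fatou's lemma concludes the proof. ∎

We now compute this finite measure on $\mathcal F_l$. Along $n_j$ we have $B_n/n\to2\alpha$. So (20) converges, up to a constant, to
$$\rho_l=1_{\mathcal A_l}\,e^{\alpha B_l-\alpha^2l}\int_0^{\Delta_l}e^{-2(1-\alpha)r}dr .$$
By Itô's formula this is a martingale in $l$, and its mean is at most $Ca$.

Given $\mathcal A_n$, the event in Lemma 6 depends only on $B_n$ and the fine data. By dominated convergence, there is a constant $\kappa_a(h)$ such that
$$\mathbb Q\big(f;\ \mathcal A_\infty,\ W(0)>h\big)=\kappa_a(h)\,\mathbb E[f\rho_l]\tag{21}$$
for all $l$ and all bounded $\mathcal F_l$-measurable $f$.

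Let $\rho_l(x)$ be the same martingale at the point $x$. By (21) and stationarity, $\kappa_a(h)\int_I\rho_l(x)dx$ is the conditional mean, given $\mathcal F_l$, of the number of peaks in $I$ above $h$ whose gap stays positive.

On $\Omega_a$, the integral $\int_I\rho_l(x)dx$ converges to $\mu_\alpha(I)/(2-2\alpha)$ if $\alpha<1$, and to $\mu_1(I)$ if $\alpha=1$. In both cases, the mean error is bounded by a constant times
$$\mathbb E\big[1_{\mathcal A_l}e^{\alpha B_l-\alpha^2l}e^{-2(1-\alpha)\Delta_l}\big].$$
This tends to zero: after tilting, the gap drifts to infinity if $\alpha<1$ and hits zero if $\alpha=1$.

Let $N_h(I)$ count all peaks in $I$ above $h$. On $\Omega_a$ the condition on the gap is automatic. Letting $l\to\infty$ and then $a\to\infty$, we get
$$\mathbb E[N_h(I)\mid\mathcal F_\infty]=\kappa(h)\,\mu_\alpha(I).\tag{22}$$
Here Lemma 5 forces $\mu_\alpha(\mathbb T)>0$ almost surely, so the constant does not depend on large $a$. The event $\{\mu_\alpha(I)>0\}$ is a tail event, and it has positive probability by stationarity. So it too is almost sure.

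The zero mode $\zeta=\int X^{(s_1)}dx$ is independent of $(X-\zeta,W-\zeta)$, and it enters $\mu_\alpha$ through the factor $e^{\alpha\zeta}$. Take $h=\zeta$ in (22). The left side does not depend on $\zeta$, so $\kappa(\zeta)e^{\alpha\zeta}$ is constant. Since $\kappa(h)$ is monotone, $\kappa(h)=\kappa_0e^{-\alpha h}$ with $0<\kappa_0<\infty$.

### 5.4 Proof of the Theorem and the Corollary

The measure $\mu_\alpha$ has no atoms. Otherwise (22), as $h\to-\infty$, would put more than one peak at a point. By (P1), (P2) and martingale convergence, the peaks in separated arcs are independent given $\mathcal F_\infty$. A simple point process with independent increments and a finite diffuse mean measure is Poisson. Hence $N_h$ is conditionally Poisson.

By Lemma 5 and (P3), $W+\phi$ attains its supremum at a peak for every $\phi$ in a countable dense family of smooth functions. There are only finitely many peaks above each level, and the numbers $\sup(W+\phi)$ determine an upper semicontinuous function. So $W=-\infty$ off the peaks. The endpoints of $I$ are almost surely not peaks. Therefore, along our subsequence,
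$$\mathbb P\big(\max_IW_M-m_M\le h\big)\longrightarrow\mathbb E\exp\big(-\kappa_0e^{-\alpha h}\mu_\alpha(I)\big).\tag{23}$$

It remains to show that $\alpha=b$. Fatou's lemma gives $\mathbb E[\mu_\alpha(\mathbb T);\Omega_a]\le Ca$. Taking $a=v\ge1$ in (15) and (22), we get
$$\mathbb P(\sup W>v)\le Cve^{-\alpha v}.\tag{24}$$
Comparison with (12) gives $\alpha\le b$, so $\alpha=b$. The constant $\kappa_0$ is fixed by the condition that $\sup W$ has median zero. The limit (23) is thus the same along every subsequence. This proves (2), with $a_M=-m_M-b^{-1}\ln\kappa_0$. ∎

For the Corollary, note that by (12), (24) and stationarity, the law $g_b$ has tail exponent exactly $b$. So different values of $b$ give laws that are not translates of each other.

A diagonal choice in (1) gives a subsequence along which both parameters equal $\sigma_+$, and another along which both equal $\sigma_-$. For the latter, take the $i$-th index so large that $\sum_{k\le i}|\lambda_k-\lambda_k^*|\le1$. Apply the Theorem with $\beta=\infty$ to each subsequence. ∎

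## 6. Explicit distributions and duality

Let $y$ be a random variable with tail function $g_b$. Then
$$\mathbb Ee^{zy}=\Gamma(1+z/b)\,\mathbb E\mu_b(I)^{-z/b}.$$
Below we omit factors of the form $e^{cz}$, which only translate $y$.

### 6.1 Circle

Take $\lambda_0^*=0$ and $\lambda_k^*=1/|k|$. For $b<1$, Remy's theorem [5] states that $\mu_b(\mathbb T)$ has the law of a constant times $\mathcal E^{-b^2}$, where $\mathcal E$ is a standard exponential variable. Hence
$$\mathbb Ee^{zy}=\Gamma(1+bz)\,\Gamma(1+z/b).\tag{25}$$
This also holds at $b=1$. To see it, apply the Theorem to a model with $\sigma=1$ and let $\beta_M\uparrow1$ sufficiently slowly. Thus $g_1(y)=2e^{y/2}K_1(2e^{y/2})$.

The FLR condition is that $\lambda_0=0$ and $k\lambda_k\to1$ whenever $0<k=o(M)$. Only the smallest eigenvalues may be changed, which we express by $k\lambda_k\le C$. Then (H1) and (H2) hold. For every $\epsilon>0$ and large $M$ we have $\sum_{k\le n}\lambda_k\le(1+\epsilon)\ln n+C_\epsilon$, so $\sigma=1$. **The strong universality conjecture therefore holds at every temperature**, with $b=\min(\beta,1)$.

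The basin is in fact much larger. Let $K_M\to\infty$ with $\ln K_M=o(\ln M)$, and take $k\lambda_k=1$ for $k\le K_M$.

* If $k\lambda_k$ takes arbitrary values in $[c,1]$ for $k>K_M$, the minimum has the law $g_1$.
* The same holds if $k\lambda_k=1+\frac12(-1)^k$ for $k>K_M$. Here antipodal points have a correlation coefficient tending to $1/2$.
* If $k\lambda_k=\sigma^2>1$ for $k>K_M$, the minimum has the law $g_{1/\sigma}$. So convergence of each mode is not sufficient, and every high-temperature law is also an extreme value law.

### 6.2 Interval

Let $(c_{|i-j|})$ be an $n\times n$ Toeplitz matrix. Assume that its symbol $f(\omega)=c_0+2\sum_{j=1}^{n-1}c_j\cos j\omega$ is nonnegative, which is the positivity criterion used in [3]. The matrix is a corner of a circulant of size $M=2n$ with eigenvalues $f(\pi k/n)$. It describes the arc $I=[0,\frac12)$.

The interval class corresponds to the limit covariance $-2\ln|2x|$, that is, to
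$$\lambda_0^*=2,\qquad\lambda_k^*=\frac2{\pi|k|}\int_0^{\pi|k|}\frac{\sin v}v\,dv .$$
This spectrum has the form required in (H1).

For $b<1$, the moments of $\mu_b(I)$ are given by [7, Theorem 1.1] with no edge charges. Put $Q=b+1/b$, and let $\Gamma_b=\Gamma_{1/b}$ be the double gamma function. Up to a factor $e^{cz}$, that formula reads
$$\mathbb E\mu_b(I)^{-z/b}=\frac{\Gamma_b(Q+z)^2\,\Gamma_b(2Q+z)\,\Gamma_b(b^{-1}+z)}{\Gamma_b(Q)^2\,\Gamma_b(2Q+2z)\,\Gamma_b(b^{-1})}.$$
Using $\Gamma_b(x)/\Gamma_b(x+b)=b^{1/2-bx}\Gamma(bx)/\sqrt{2\pi}$, we obtain
$$\mathbb Ee^{zy}=\Gamma(1+bz)\,\Gamma(1+z/b)\,\frac{\Gamma_b(Q+z)^3\,\Gamma_b(2Q+z)}{\Gamma_b(Q)^3\,\Gamma_b(2Q+2z)}.\tag{26}$$
This extends to $b=1$ as before, where the variance is the FLR value $4\pi^2/3-27/4$.

Both (25) and (26) are invariant under $b\to1/b$, which is the duality found in [3]. The law of the minimum is therefore obtained by putting $b=\sigma$ in these formulas.

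As an example, take $c_j=-2\ln(j/n)$ and $c_0=2\ln n+O(1)$, with $f\ge0$. The $c_j$ differ from the averages of $-2\ln(|x|/n)$ over unit cells by a sequence bounded in $\ell^1$. Poisson summation then gives $\lambda_k=\lambda_k^*+O(1/M)$. So (H1) and (H2) hold and $\sigma=1$.

## 7. Conclusion

We have found the exact basins of attraction of the circular and interval laws among Gaussian noises satisfying (H1) and (H2). The low modes select the family of laws $g_b$. The high modes, however irregular, affect only the centering and the freezing temperature $\sigma$.

The centering is defined through a median, and we have not computed its expansion or a rate of convergence. We have also not treated edge charges. It remains open whether the lower bound in (H2), which provides the finite-range component of Section 3, can be removed.

## Appendix A. Proof of (15) and (16)

For (15), the supremum of $X^{(s_1)}$ has Gaussian tails and is independent of the later increments. So we may replace $X^{(s_1)}$ by zero. The time interval $[s_1,s_1+1]$ is handled by a Gaussian tail bound.

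Suppose that the gap first vanishes during $[n,n+1]$, with $n>s_1$. This happens within $e^{-n}/2$ of one of $\lceil e^n\rceil$ equally spaced points, say $0$. By Girsanov's theorem and the reflection principle,
$$\mathbb P(\mathcal A_n,\ \Delta_n\in dr)\le Ca\,r\,e^{-n-a+r}(n-s_1)^{-3/2}dr .$$
For $|y|\le e^{-n}/2$, the measure $\pi_{n,y}$ gives mass at least $1/2$ to $n$. The first term of (14) is then at most $a+2n-r/2$. So $\Xi^{(n)}$ and the increment after time $n$ must together exceed $r/2$. This has probability at most $Ce^{-cr^2}$, independently of $B$ up to time $n$. Integrating over $r$ and summing over the points and over $n$ gives (15).

For (16) we use [11, Theorem 1.2]. In our normalization it says the following. If a Gaussian field on $N$ consecutive sites has covariance $2\ln(N/(|i-j|\vee1))+O(1)$, then its maximum is tight around $2\ln N-\frac32\ln\ln N$. This applies to $X^{(s)}$ on a half circle with mesh $e^{-s}$.

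The oscillation of $X^{(s)}$ over distances $s^{-2}e^{-s}$ tends to zero uniformly, in probability. So with probability at least $1/2$, we have $X^{(s)}\ge2s-2\ln s$ on some arc of that length. By (P1), for any fixed arc $J'$ of that length,
$$\mathbb P\big(\sup_{J'}Y^{(s)}>-2s+\ln^2s\big)\le2\,\mathbb P\big(\sup W>\ln^2s-2\ln s\big)\le Cs^{-10},$$
where the last step uses (12). Covering $J$ by $50s^2$ such arcs gives (16).

## Appendix B. A bound for Bessel bridges

We show that a Bessel bridge on $[s_1,n]$ that ends above $n^{1/4}$ stays above $u^{1/5}$ on $[l/2,n]$, with probability tending to one as $l\to\infty$, uniformly in $n>l$.

By monotonicity in the endpoints, it suffices to consider the norm of a three-dimensional Brownian bridge from $0$ to a point of norm $n^{1/4}$. On $[s_1,n/2]$, its law has bounded density with respect to Brownian motion, so the Dvoretzky–Erdős test applies. On $[n/2,n]$, its time reversal has bounded density with respect to Brownian motion started at distance $n^{1/4}$ from the origin. That motion hits the ball of radius $n^{1/5}$ with probability $n^{-1/20}$.
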